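\documentclass[12pt,a4paper,fleqn]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\proof}{\noindent\textit{Proof}: }
\newcommand{\remark}{\noindent\textbf{Remark}: }
\def\qed{\hfill$\square$\par\medskip}

\begin{document}

\title{Coercive Inequalities without Laplacian or Gradient Bounds.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Three kinds of inequalities for a probability measure $\mu$ on a metric space
are considered in this paper. They are the Poincar\'e inequality
$\mu|f-\mu f|^q\le C\mu|\nabla f|^q$, the Log-Sobolev inequality
\begin{equation*}
\Ent_\mu|f|^q\equiv\mu\Big(|f|^q\log\frac{|f|^q}{\mu|f|^q}\Big)
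\le C\mu|\nabla f|^q, \tag{LS$_q$}
\end{equation*}
and the U-bounds, in which the left hand side of the Poincar\'e inequality
carries an unbounded weight. The measures of interest are
$e^{-\beta d^p}d\lambda/Z$, where $d$ is the distance from a fixed point, and
the heat kernel measures. For both families we look for conditions on the
underlying space which are necessary as well as sufficient.

U-bounds were introduced by Hebisch and Zegarli\'nski \cite{HZ}. For $p\ge2$
and $\frac1p+\frac1q=1$ they proved (LS$_q$) for $e^{-\beta d^p}d\lambda/Z$
under an upper bound on $\Delta d$, and they verified that bound on H-type
groups. Isoperimetric consequences were drawn in \cite{IKZ}. On other Carnot
groups much of the later work has replaced $d$ by an explicit homogeneous norm,
see \cite{BDZ}, \cite{CFZ}, \cite{Qiu}. For a smooth norm, however, (LS$_q$) is
false \cite[Theorem 6.3]{HZ}.

For the heat kernel of the Heisenberg group the Poincar\'e inequality is due to
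Driver and Melcher \cite{DM} and (LS$_2$) to H.-Q.~Li \cite{Li}. Other proofs
and extensions were given in \cite{BBBC}, \cite{HZ}, \cite{El} and \cite{MZ}.
The most general result known to us is the recent one of Baudoin and Yang
\cite{BY}. On a Dirichlet space with a carr\'e du champ they assume volume
doubling and the gradient bound
\begin{equation}\label{wBE}
\|\nabla P_tf\|_\infty\le Ct^{-1/2}\|f\|_\infty ,
\end{equation}
and deduce a Li-Yau inequality, the estimate $|\nabla P_tf|\le CP_t|\nabla f|$,
and from the latter (LS$_2$). This covers all Lie groups of polynomial growth.
Condition (\ref{wBE}) is not stable under bounded changes of the Dirichlet
form. It fails in general for uniformly elliptic operators
$\mathrm{div}(A\nabla)$ on $\mathbb R^n$, whose heat kernels need only be
H\"older continuous.

We show that neither the bound on $\Delta d$ nor (\ref{wBE}) is needed.

\begin{itemize}
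\item On a doubling geodesic space, the measures $e^{-\beta d^p}d\lambda/Z$
satisfy the optimal U-bounds and entropy bounds, with the natural scaling in
$\beta$, \emph{if and only if} $\lambda$ satisfies the Poincar\'e inequality on
balls (Theorem \ref{thmD}). In particular the (LS$_q$) theorem of \cite{HZ}
holds for the control distance on every connected Lie group, and so on Carnot
groups of any step.

\item Doubling and the Poincar\'e inequality on balls alone imply that the heat
kernel measures satisfy (LS$_2$) with constant $Ct$. The same holds, still with
constant $Ct$, under sub-Gaussian heat kernel bounds, for example on the
Sierpi\'nski carpet. More precisely, once the heat kernel upper bound holds,
this Log-Sobolev inequality is \emph{equivalent} to the matching lower bound,
that is, to the parabolic Harnack inequality (Theorem \ref{thmH}).

\item On a connected Lie group the heat kernel measures satisfy (LS$_2$), or
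merely the Poincar\'e inequality, with constant $Ct$ \emph{only if} the group
has polynomial growth (Theorem \ref{thmG}). This is the converse of the result
of \cite{BY} for groups.
\end{itemize}

The second statement may be unexpected, since a density lying between two
Gaussians need not satisfy even the Poincar\'e inequality
\cite[Appendix]{HZ}. It turns out that the semigroup property excludes such
examples.

In Section 2 we derive U-bounds from a mean value inequality for the density.
It plays the part of a Lyapunov condition (cf.\ \cite{CGWW}), but contains no
derivatives. Section 3 converts U-bounds into entropy bounds. The two families
of measures are treated in Sections 4 and 5, and Lie groups in Section 6.

\section{U-Bounds from a Mean Value Inequality.}

Throughout, $(X,d)$ is a geodesic metric space whose closed balls are compact,
and $\lambda$ is a Radon measure with full support. Balls $B=B(x,r)$ are open,
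$\sigma B=B(x,\sigma r)$, $V(x,r)=\lambda(B(x,r))$, and $f_B$ is the
$\lambda$-average of $f$ over $B$. We call $\lambda$ \emph{doubling up to
radius} $r_0\in(0,\infty]$ if $V(x,2r)\le C_DV(x,r)$ for all $x$ and all finite
$r\le r_0$. In Sections 2 and 3 we assume this with $r_0=1$. Then, for some $Q$,
\begin{equation}\label{vol}
\begin{split}
&V(x,r)\le C(r/s)^QV(x,s)\quad (s\le r\le2),\\
&V(x,r+1)\le CV(x,r)\quad(r\ge1).
\end{split}
\end{equation}
(For the second bound take a maximal $\frac12$-separated subset of
$B(x,r-\frac12)$. The balls of radius $\frac14$ about its points are disjoint
and those of radius $2$ cover $B(x,r+1)$.) Thus volumes grow at most
exponentially, and doubling holds up to every finite radius.

Fix $q\in[1,\infty)$. Let $\mathcal D$ be a class of continuous functions,
stable under $f\mapsto cf+c'$ and under truncation. Suppose that a Radon
measure $\Gamma(f)$ is attached to each $f\in\mathcal D$ in such a way that
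\begin{equation}\label{trunc}
\Gamma(cf+c')=|c|^q\Gamma(f),\qquad
\sum_k\Gamma\big((f\vee a_k)\wedge b_k\big)\le\Gamma(f)
\end{equation}
whenever the intervals $(a_k,b_k)$ are disjoint. Two cases will be used. In the
first, $\mathcal D$ consists of the locally Lipschitz functions and
$\Gamma(f)=|\nabla f|^q\lambda$, where
$|\nabla f|(x)=\limsup_{y\to x}|f(y)-f(x)|/d(x,y)$. In the second, $q=2$,
$\Gamma(f)$ is the energy measure of a strongly local regular Dirichlet form
$(\mathcal E,\mathcal F)$, and $\mathcal D=C(X)\cap\mathcal F_{loc}$, see
\cite{FOT}. In both cases (\ref{trunc}) holds because $\Gamma$ is local and
$\Gamma(f)$ does not charge the level sets of $f$.

We assume the following Poincar\'e inequality, with some $\sigma\ge1$, for
balls $B$ of radius $r\le1$:
\begin{equation}\label{P}
\int_B|f-f_B|^qd\lambda\le C\,\Theta(r)\,\Gamma(f)(\sigma B).
\end{equation}
Here $\Theta$ is an increasing homeomorphism of $[0,1]$ with
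$\Theta(r)\le C\Theta(r/2)$. The constants introduced so far are called
structural. Fix $o\in X$ and put $|x|=d(o,x)$. For a probability measure
$d\mu=\rho\,d\lambda$ with a positive Borel density let
$$
\mathcal E_\mu(f)=\int\rho\,d\Gamma(f).
$$
Inequalities with $\mathcal E_\mu(f)$ on the right are asserted for all
$f\in\mathcal D$ for which it is finite.

The first lemma is a standard chaining argument. We write
$\omega(B)=\inf_c\|f-c\|_{L^q(B,\lambda)}$.

\begin{lemma}\label{chain}
If $0<s\le r$, then
$$
\omega(B(x,r))\le C(r/s)^{3Q'}\sup_{y\in B(x,r)}\omega(B(y,s)),
$$
where $C$ and $Q'$ depend only on the doubling constant up to radius $4r$.
\end{lemma}

\proof Let $S$ be the supremum and let $y_1,\dots,y_n$ be a maximal
$s/2$-separated subset of $B(x,r)$, so that $n\le C(r/s)^{Q'}$. Let $c_i$ be an
optimal constant for $B(y_i,s)$. If $z\in B(y_i,s/2)\cap B(y_j,s/2)$, then
$|c_i-c_j|V(z,s/2)^{1/q}\le2S$, and $V(x,r)\le C(r/s)^{Q'}V(z,s/2)$. The balls
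$B(y_i,s/2)$ cover the connected set $B(x,r)$. Hence
$|c_i-c_1|V(x,r)^{1/q}\le Cn(r/s)^{Q'}S$ for every $i$. Now add up the norms of
$f-c_1$ on the $n$ sets $B(y_i,s)\cap B(x,r)$. \qed

\begin{theorem}\label{thmU}
For every $\kappa\ge1$ there is a constant $\Lambda$, depending only on
$\kappa$ and the structural constants, with the following property. Let
$R:[0,\infty)\to(0,\frac1{2\kappa\sigma}]$ be continuous and nonincreasing,
with $R(s)\le\kappa R(s+1)$. Put
$$
U(s)=1/\Theta(R(s)),\qquad R_x=R(|x|),\qquad U_x=U(|x|).
$$
Suppose that for some $H,L\ge1$:
\begin{itemize}
\item[(A)] $\sup\rho\le H\inf\rho$ on $B(o,L+\sigma)$ and on each ball
$B(x,2\kappa\sigma R_x)$, and $\int U_x\,d\mu(x)\le H$;
\item[(B)] $\rho_{B(x,R_x)}\ge\Lambda\rho(x)$ whenever $|x|\ge L$.
\end{itemize}
Then, with $m$ equal to $\mu f$ or to any $\mu$-median of $f$,
\begin{equation}\label{U}
\int|f(x)-m|^q\,U_x\,d\mu(x)\le C\,\mathcal E_\mu(f),
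\end{equation}
where $C$ depends only on $\kappa,H,L$ and the structural constants.
\end{theorem}

\remark Since $U\ge1$, (\ref{U}) contains the Poincar\'e inequality for $\mu$.
It is essential that $\Lambda$ does not depend on $H$. We shall obtain (B) by
enlarging $R$, and this makes $H$ large.

\medskip
\proof If $d(x,z)\le1$, then $\kappa^{-1}\le R_x/R_z\le\kappa$, and so
$U_x\le CU_z$. We claim that for every $z$
\begin{equation}\label{overlap}
\int_{\{x:\ d(x,z)<2\kappa\sigma R_x\}}\frac{d\lambda(x)}{V(x,R_x)}\le C .
\end{equation}
Indeed, with $s=\min(1,2\kappa^2\sigma R_z)$, each $x$ in the domain of
integration lies in $B(z,s)$ and has $R_x\ge s/(2\kappa^3\sigma)$. Therefore
$V(z,s)\le V(x,2s)\le CV(x,R_x)$. It follows that the kernel
$$
k(x,y)=\frac{U_x}{V(x,R_x)}\,\mathbf 1_{\{|x|\ge L,\ d(x,y)<R_x\}}
$$
satisfies $\int k(x,y)d\lambda(x)\le C_0U_y$, where $C_0$ depends only on
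$\kappa$ and the structural constants. We take $\Lambda=2^qC_0$.

Let $f$ be bounded. After subtracting a constant we may assume that
$\|f\|_{L^q(B(o,L),\lambda)}=\omega(B(o,L))$. Write the finite integral
$I=\int|f|^qU_x\,d\mu$ as $I_0+I_1$, the contributions of $\{|x|<L\}$ and
$\{|x|\ge L\}$. We have $U(L)\le C^LU(0)\le C^LH$. So Lemma \ref{chain} with
$s=1$, together with (\ref{P}) and (A), gives
\begin{equation}\label{I0}
I_0\le C\sup_{B(o,L)}\rho\cdot\Gamma(f)(B(o,L+\sigma))\le C\mathcal E_\mu(f).
\end{equation}
By (B),
\begin{equation}\label{I1}
\Lambda I_1\le\iint k(x,y)|f(x)|^q\rho(y)\,d\lambda(x)d\lambda(y)
\le2^{q-1}C_0I+2^{q-1}J,
\end{equation}
where $J=\iint k(x,y)|f(x)-f(y)|^q\rho(y)\,d\lambda(x)d\lambda(y)$.

To estimate $J$, insert the factor
$1=V(x,R_x)^{-1}\int_{B(x,R_x)}d\lambda(z)$. If $y,z\in B(x,R_x)$, then $x$ and
$y$ belong to $B_z=B(z,2\kappa R_z)$, and $\lambda(B_z)\le CV(x,R_x)$. Using
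next (\ref{P}) and (A), and finally (\ref{overlap}), we get
\begin{align*}
J&\le C\int\frac{U_z\sup_{B_z}\rho}{\lambda(B_z)^2}
\Big(\iint_{B_z\times B_z}|f(x)-f(y)|^q\,d\lambda\,d\lambda\Big)d\lambda(z)\\
&\le CH\int\frac1{V(z,R_z)}\Big(\int_{\sigma B_z}\rho\,d\Gamma(f)\Big)d\lambda(z)
\le CH\,\mathcal E_\mu(f).
\end{align*}
With (\ref{I0}) and (\ref{I1}) this gives $I\le\frac12I+C\mathcal E_\mu(f)$,
and so $I\le C\mathcal E_\mu(f)$.

A median satisfies $|m|^q\le2\mu|f|^q\le2I$. Since $\int U_xd\mu\le H$, we
obtain (\ref{U}) for medians. For unbounded $f$, truncate at the levels
$m\pm n$ and let $n\to\infty$. The case of the mean follows from
$|\mu f-m|^q\le\mu|f-m|^q$. \qed

\section{From U-Bounds to Entropy Bounds.}

In \cite{HZ} this step rests on a Sobolev inequality for $\lambda$. We use only
(\ref{P}) and the truncation method of Maz'ya, as presented in \cite{BCLS}.

\begin{theorem}\label{thmE}
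In the situation of Theorem \ref{thmU}, suppose that $R(s)\to0$ as
$s\to\infty$ and that for some $\theta>0$
\begin{itemize}
\item[(C)] $\mu(B(x,R(s)))\ge\exp(-HU(s)^{1/\theta})$ whenever $|x|\le s$.
\end{itemize}
Then $g=f-\mu f$ satisfies
\begin{equation}\label{F}
\mu\Big(|g|^q\log^\theta\Big(e+\frac{|g|^q}{\mu|g|^q}\Big)\Big)
\le C\mathcal E_\mu(f).
\end{equation}
If $\theta\ge1$ and $q\le2$, then also $\Ent_\mu|f|^q\le C\mathcal E_\mu(f)$.
The constants depend only on $\theta,\kappa,H,L$ and the structural constants.
\end{theorem}

\proof We first show that for $h\in\mathcal D$
\begin{equation}\label{FK}
\mu(h\ne0)\le v\le\tfrac12\quad\Longrightarrow\quad
\log^\theta(1/v)\,\mu|h|^q\le C\mathcal E_\mu(h).
\end{equation}
Zero is a median of $h$, so $\int|h|^qU_xd\mu\le C\mathcal E_\mu(h)$. This is
enough if $2v\ge\exp(-HU(0)^{1/\theta})$. Otherwise choose $s$ with
$2v=\exp(-HU(s)^{1/\theta})$. Then $\log^\theta(1/v)\le CU(s)$, and the
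U-bound takes care of the integral over $\{|x|\ge s\}$.

Cover $B(o,s)$ by the balls $B_i=B(x_i,R(s))$, where the $x_i$ form a maximal
$R(s)$-separated subset of $B(o,s)$. The balls $\sigma B_i$ have bounded
overlap. Since $R(s)\le R_{x_i}$, the density varies on each of them by a
factor at most $H$. By (C), $\mu(B_i)\ge2v$. Hence $h$ vanishes on at least
half of $B_i$ with respect to $\mu$, and
$|h_{B_i}|^q\mu(B_i)\le2\int_{B_i}|h-h_{B_i}|^qd\mu$. By (\ref{P}),
$$
\int_{B_i}|h|^qd\mu\le C\int_{B_i}|h-h_{B_i}|^qd\mu
\le\frac C{U(s)}\int_{\sigma B_i}\rho\,d\Gamma(h).
$$
Summation over $i$ proves (\ref{FK}).

Now normalise $\mu|g|^q=1$. For $k\ge1$ apply (\ref{FK}) to
$h_k=(g-2^k)_+\wedge2^k$ with $v=2^{-k}$. By (\ref{trunc}),
$$
\sum_{k\ge1}k^\theta2^{kq}\mu(g\ge2^{k+1})
\le C\sum_{k\ge1}\mathcal E_\mu(h_k)\le C\mathcal E_\mu(f).
$$
The same holds for $-g$. This bounds the part of (\ref{F}) coming from
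$\{|g|\ge4\}$. The remaining part is at most
$C\mu|g|^q\le C\mathcal E_\mu(f)$.

The last assertion is an argument of Rothaus type, cf.\ \cite{BZ}. Let
$\varphi(u)=u^q\log u^q-u^q+1$. For every $\ell>0$ one has
$\Ent_\mu|f|^q\le\ell^q\mu\,\varphi(|f|/\ell)$. As $q\le2$, we have
$\varphi(u)\le C|u-1|^q\log(e+|u-1|^q)$ for $u\ge0$. Take $\ell=|\mu f|+1$.
Then $\big||f|-\ell\big|\le|g|+1$, and so
$$
\Ent_\mu|f|^q\le C\mu\big((|g|+1)^q\log(e+(|g|+1)^q)\big)
\le C\mu\big(|g|^q\log(e+|g|^q)\big).
$$
It remains to use (\ref{F}). \qed

\remark Let $q=1$ and $\Gamma(f)=|\nabla f|\lambda$. For a closed set $E$,
apply (\ref{F}) to $(1-d(\cdot,E)/\varepsilon)_+$ and let $\varepsilon\to0$.
This gives an isoperimetric inequality for the outer Minkowski content:
\begin{equation}\label{iso}
\mu^+(E)\ge c\,v\log^\theta(1/v),\qquad v=\min(\mu(E),1-\mu(E)).
\end{equation}

\section{Measures Defined by the Distance.}

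In this section functions are locally Lipschitz and
$\Gamma(f)=|\nabla f|^q\lambda$. We write $\beta=r^{-p}$ and
$$
d\mu_{o,r}=Z^{-1}\exp\big(-d(o,\cdot)^p/r^p\big)\,d\lambda .
$$

\begin{theorem}\label{thmD}
Let $\lambda$ be doubling up to radius $r_0\in(0,\infty]$. Let $p>1$, $q\ge1$
and $\theta=q(p-1)/p$. The following are equivalent, each statement being
understood with constants independent of $f$, of $o\in X$ and of the finite
radius $r\le r_0$.
\begin{itemize}
\item[(i)] For $B=B(o,r)$ one has
$\int_B|f-f_B|^qd\lambda\le Cr^q\int_{\sigma B}|\nabla f|^qd\lambda$.
\item[(ii)] For $\mu=\mu_{o,r}$ and $g=f-\mu f$ one has
\begin{equation}\label{main}
\mu\Big(|g|^q\Big[\Big(\frac{d(o,\cdot)}r\Big)^{q(p-1)}
+\log^\theta\Big(e+\frac{|g|^q}{\mu|g|^q}\Big)\Big]\Big)
\le Cr^q\mu|\nabla f|^q .
\end{equation}
\item[(iii)] For $\mu=\mu_{o,r}$ one has
$\mu|f-\mu f|^q\le Cr^q\mu|\nabla f|^q$.
\end{itemize}
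If they hold and $\frac p{p-1}\le q\le2$, then $\mu_{o,r}$ satisfies
{\rm(LS$_q$)} with constant $Cr^q$.
\end{theorem}

\remark Neither exponent in (\ref{main}) can be raised. On the real line, with
$r=1$, this is shown by a bump of width $s^{1-p}$ placed at a distant point $s$.

\medskip
\noindent\textit{Proof that (i) implies (ii) and {\rm(LS$_q$)}}: Dividing the
metric by $r$, we may assume that $r=1$. Then (\ref{P}) holds with
$\Theta(s)=s^q$. Put
$$
R(s)=A\,(s\vee L)^{1-p},\qquad\kappa=2^{p-1},
$$
where $A\ge1$ is to be chosen and $L=L(A)\ge2$ is so large that
$2\kappa\sigma R\le1$.

Let $|x|\ge L$, and let $y$ be the point at distance $R_x/2$ from $x$ on a
geodesic from $x$ to $o$. The ball $B(y,R_x/4)$ lies in $B(x,R_x)$ and has
measure at least $C_D^{-3}V(x,R_x)$. Each of its points $z$ satisfies
$$
|x|^p-|z|^p\ge|x|^{p-1}(|x|-|z|)\ge A/4 .
$$
Thus $\rho_{B(x,R_x)}\ge C_D^{-3}e^{A/4}\rho(x)$, and we fix $A$ so that (B)
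holds.

By the mean value theorem, the oscillation of $|\cdot|^p$ on
$B(x,2\kappa\sigma R_x)$ is at most $CA$. By (\ref{vol}), $Z$ is comparable to
$V(o,1)$ and every moment of $|x|$ under $\mu$ is bounded independently of $o$.
This gives (A). For $|x|\le s$, (\ref{vol}) also gives
\begin{equation}\label{small}
V(x,R(s))\ge c\,R(s)^Qe^{-Cs}\,V(o,1).
\end{equation}
Hence $\mu(B(x,R(s)))\ge cR(s)^Qe^{-Cs-(s+1)^p}$. Since $U(s)^{1/\theta}$ is a
constant multiple of $(s\vee L)^p$, condition (C) follows. Now apply Theorems
\ref{thmU} and \ref{thmE}. \qed

\remark Perturbations of the kind considered in \cite{HZ} are allowed. Let
$\rho$ be proportional to $\exp(-|x|^p-W_1-W_2)$, where $W_2$ is bounded and
$|\nabla W_1|\le\delta|x|^{p-1}+\gamma$ with $\delta<p$. For large $L$ the
function $|\cdot|^p+W_1$ drops by at least $(p-\delta)A/4$ between $x$ and $y$,
and it varies by at most $C\eta A$ on $B(y,\eta R_x)$. So the proof applies
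with this ball, for a small $\eta$ independent of $A$, in place of
$B(y,R_x/4)$.

\begin{corollary}\label{corD}
Let $G$ be a connected Lie group with a Haar measure $\lambda$, and let $d$ be
the control distance of left invariant fields which generate its Lie algebra.
For all $\beta>0$, $p>1$ and $q\ge1$ the measure $e^{-\beta d^p}d\lambda/Z$
satisfies (\ref{main}), and it satisfies (\ref{iso}) with $\theta=1-\frac1p$.
If $p\ge2$ and $\frac1p+\frac1q=1$, it satisfies {\rm(LS$_q$)}. The constants
may depend on $\beta$.
\end{corollary}

\proof Doubling and (i) hold for small balls about the identity, by the
theorems of Nagel, Stein and Wainger and of Jerison, see
\cite[Section 11]{HK}. Left translations are isometries which multiply
$\lambda$ by constants, so both hold uniformly in the centre. By (\ref{vol})
and Lemma \ref{chain} they hold up to any finite radius. \qed

For smooth $f$ on $G$, the quantity $|\nabla f|$ is the length of the
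horizontal gradient.

\subsection{From Coercive Inequalities to Inequalities on Balls.}

Clearly (ii) implies (iii). The remaining implication uses an absorption
argument in the manner of Simon \cite{Si}.

\medskip
\noindent\textit{Proof that (iii) implies (i)}: Let $r\le r_0$, $k\ge4$ and
$y\in X$. Let $\chi:X\to[0,1]$ be $4/r$-Lipschitz, equal to $1$ on $B(y,r/4)$
and to $0$ off $B(y,r/2)$. Let $c$ be an optimal constant for $f$ on
$B(y,r/2)$. Apply (iii) for $\mu_{y,r/k}$ to $(f-c)\chi$. The normalisation
cancels, and we find
$$
\omega(B(y,r/k))\le Cr\|\nabla f\|_{L^q(B(y,r/2),\lambda)}
+Ce^{-(k/4)^p/q}\,\omega(B(y,r/2)).
$$
The loss in Lemma \ref{chain} is polynomial in $k$. So for a fixed large $k$,
$$
\omega(B(x,r))\le Cr\|\nabla f\|_{L^q(B(x,2r),\lambda)}
+\tfrac12\sup_{y\in B(x,r)}\omega(B(y,r/2)).
$$
Given $B=B(o,r_1)$ with $r_1\le r_0$, let $S<\infty$ be the supremum of
$\omega(B(x,r))$ over the pairs with $d(o,x)+2r\le2r_1$. If $(x,r)$ is such a
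pair and $y\in B(x,r)$, then so is $(y,r/2)$. Hence
$S\le Cr_1\|\nabla f\|_{L^q(2B,\lambda)}+S/2$. Since
$\|f-f_B\|_{L^q(B,\lambda)}\le2S$, we obtain (i) with $\sigma=2$. \qed

\section{Log-Sobolev Inequalities for Heat Kernels and the Harnack Inequality.}

Let $\lambda$ be doubling at all radii, and let $(\mathcal E,\mathcal F)$ be a
strongly local regular Dirichlet form on $L^2(\lambda)$. Its energy measures
are normalised by $\Gamma(f)(X)=\mathcal E(f,f)$; they may be singular with
respect to $\lambda$. We assume that the semigroup has a continuous kernel
$p_t(x,y)$, and that the measures $d\nu_{t,o}=p_t(o,\cdot)d\lambda$ have mass
one.

Let $\Psi$ be an increasing homeomorphism of $[0,\infty)$ such that, for some
$1<\gamma_1\le\gamma_2$,
\begin{equation}\label{Psi}
C^{-1}K^{\gamma_1}\le\Psi(Kr)/\Psi(r)\le CK^{\gamma_2}\qquad(K\ge1,\ r>0).
\end{equation}
Put $\psi=\Psi^{-1}$ and $\Phi(D,t)=\sup_{s>0}\big(D/s-t/\Psi(s)\big)$. The
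Gaussian case is $\Psi(r)=r^2$, with $\Phi(D,t)=D^2/4t$. Consider the following
bounds, for all $x,y\in X$ and $t>0$:
\begin{align}
p_t(x,y)&\le\frac C{V(x,\psi(t))}\,e^{-a\Phi(d(x,y),t)},\tag{UE}\\
p_t(x,y)&\ge\frac c{V(x,\psi(t))}\,e^{-b\Phi(d(x,y),t)}.\tag{LE}
\end{align}
Together they are equivalent to the parabolic Harnack inequality with time
scale $\Psi$, and they imply, for balls $B$ of radius $r$,
\begin{equation}\label{PPsi}
\int_B|f-f_B|^2d\lambda\le C\Psi(r)\,\Gamma(f)(\sigma B);
\end{equation}
see \cite{St}, \cite{BBK}, \cite{BGK}, \cite{GHL}. Of these facts only
(\ref{PPsi}) enters the proof of the next theorem.

\begin{theorem}\label{thmH}
Assume {\rm(UE)}. The following are equivalent, where $\nu=\nu_{t,o}$,
$\mathcal E_\nu(f)=\int p_t(o,\cdot)\,d\Gamma(f)$, and the constants do not
depend on $t>0$, $o\in X$ or $f\in C(X)\cap\mathcal F_{loc}$.
\begin{itemize}
\item[(i)] The lower bound {\rm(LE)} holds.
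\item[(ii)] $\nu\big((f-\nu f)^2\,[1+\Phi(d(o,\cdot),t)]\big)
\le Ct\,\mathcal E_\nu(f)$.
\item[(iii)] $\Ent_\nu f^2\le Ct\,\mathcal E_\nu(f)$.
\item[(iv)] $\Var_\nu f\le Ct\,\mathcal E_\nu(f)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{corH}
Suppose that the intrinsic metric of a strongly local regular Dirichlet form is
finite, complete and induces the topology, and that doubling and (\ref{PPsi})
with $\Psi(r)=r^2$ hold for this metric. Then the heat kernel measures satisfy
(ii) and (iii). If moreover condition (i) of Theorem \ref{thmD} holds for some
$q\ge1$ and all radii, then $\nu_{t,o}$ satisfies (\ref{main}) with $p=2$ and
$r=\sqrt t$. For $q=1$ this yields the Gaussian isoperimetric inequality
$\nu_{t,o}^+(E)\ge ct^{-1/2}v\sqrt{\log(1/v)}$, with $v$ as in (\ref{iso}).
\end{corollary}

\remark The corollary applies, with every $q\ge1$, to $\mathrm{div}(A\nabla)$
on $\mathbb R^n$ or on a Carnot group when $A$ is symmetric, measurable and
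uniformly elliptic. It also applies to manifolds which are bi-Lipschitz to a
complete manifold with nonnegative Ricci curvature. In these cases (\ref{wBE})
may fail. The theorem further covers Brownian motion on the Sierpi\'nski gasket
and carpets \cite{BP}, \cite{BB}. Some hypothesis such as (UE) is unavoidable
in the converse direction, because (iii) involves neither $d$ nor $\Psi$.

\subsection{Comparison of the Kernel in Time and Space.}

The function $\Phi\ge0$ increases in $D$ and decreases in $t$. Being a supremum
of linear functions, it is subadditive and homogeneous of degree one in
$(D,t)$. For every $K\ge1$ there is $C_K$ such that
\begin{gather}
K\Phi(D,C_Kt)\le\Phi(D,t),\qquad
\Phi(KD,t)+\Phi(D,t/K)\le C_K\Phi(D,t),\label{Phi1}\\
\Phi(K\psi(t),t)\le C_K,\qquad
\Phi(D,t)\ge KD/\psi(t)-C_K .\label{Phi2}
\end{gather}
These follow from (\ref{Psi}). For the first bound replace $s$ by $Ks$ in the
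supremum. For the second replace $s$ by $s/J$ with $J^{\gamma_1-1}\ge CK$, and
use homogeneity. For the third write $s=\psi(t)/J$, and for the fourth take
$s=\psi(t)/K$. Taking $s=\psi(t)$ also gives $\Phi(D,t)\ge D/\psi(t)-1$.
Summing over annuli we obtain, for every $\varepsilon>0$,
\begin{equation}\label{int}
\int e^{-\varepsilon\Phi(d(x,y),t)}d\lambda(y)\le C_\varepsilon V(x,\psi(t)).
\end{equation}

Replacing $d$, $\mathcal E$, $\Psi$ by $d/\psi(t)$, $t\mathcal E$,
$\Psi(\psi(t)\,\cdot)/t$ preserves all the hypotheses and their constants. It
therefore suffices to work at time $1$, with $\Psi(1)=1$. Put
$$
\rho=p_1(o,\cdot),\qquad W(s)=1+\Phi(s,1),\qquad W_x=W(|x|).
$$
Then $W(s)\ge s$ and $W(s+1)\le CW(s)$. In this subsection and the next we
assume (UE) and (LE), and we fix $M\ge1$ such that
\begin{equation}\label{M}
b\,\Phi(D,Mh)\le\tfrac a2\,\Phi(D,h)\qquad(D\ge0,\ h>0).
\end{equation}

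\begin{lemma}\label{time}
For $0<\tau\le1$ and all $x$,
$$
c\,e^{c\tau W_x}\le\frac{p_{1+\tau}(o,x)}{p_1(o,x)}\le C\,e^{C\tau W_x}.
$$
\end{lemma}

\remark Under their Li-Yau hypothesis, Baudoin and Yang \cite[Section 4]{BY}
prove that $t\,\partial_t\log p_t\ge cd^2/t-C$ and use this to obtain a
weighted Poincar\'e inequality. Bridge measures appear in their argument too.
The lemma is a counterpart for finite differences which needs no regularity of
the kernel. The point is that the duration of a chain of $N$ steps can be
changed by modifying any one step, and we may average over the choice of that
step.

\medskip
\proof Let $t\in[1,2]$, let $N\ge1$ be an integer and put $h=t/N$. Set $x_0=o$
and $x_N=x$, and let $\mathbb E$ denote integration in $x_1,\dots,x_{N-1}$
against the probability density
$$
p_t(o,x)^{-1}\prod_{i=1}^Np_h(x_{i-1},x_i).
$$
Let $\xi_i=\Phi(d(x_{i-1},x_i),h)$ and $S=\sum_i\xi_i$. We claim that
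\begin{equation}\label{S}
c\,\Phi(|x|,1)\le\mathbb ES\le C(N+W_x).
\end{equation}
The lower bound holds because $S\ge\Phi(|x|,t)$ by subadditivity. For the upper
bound we estimate $\mathbb Ee^{aS/2}$. By (UE) and symmetry, the last factor
$p_h(x_{N-1},x)e^{a\xi_N/2}$ is at most $C/V(x,\psi(h))$. Integrate the other
factors in the order $x_{N-1},\dots,x_1$, using (UE) and (\ref{int}). Together
with (LE) this gives
$$
\mathbb Ee^{aS/2}\le\frac{C^N}{V(x,\psi(h))\,p_t(o,x)}
\le C^N\,\frac{V(x,\psi(t))}{V(x,\psi(h))}\,e^{bW_x}.
$$
The ratio of volumes is at most $CN^Q$, so (\ref{S}) follows from Jensen's
inequality.

By the semigroup property, for every $h'>0$ and every $i$,
\begin{equation}\label{step}
\frac{p_{t-h+h'}(o,x)}{p_t(o,x)}
=\mathbb E\,\frac{p_{h'}(x_{i-1},x_i)}{p_h(x_{i-1},x_i)} .
\end{equation}
First take $t=1$, $N=\lceil M/\tau\rceil$ and $h'=h+\tau$. Then
$M\le h'/h\le M+2$. By (UE), (LE) and (\ref{M}), the quotient under
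$\mathbb E$ is at least $ce^{a\xi_i/2}$. Average (\ref{step}) over $i$, and
apply Jensen's inequality and (\ref{S}):
$$
\frac{p_{1+\tau}(o,x)}{p_1(o,x)}\ge c\exp\Big(\frac a{2N}\,\mathbb ES\Big)
\ge c\,e^{c\tau W_x}.
$$
Next take $t=1+\tau$, $N=\lfloor t/(2\tau)\rfloor\ge1$ and $h'=h-\tau$. Then
$2\tau\le h\le4\tau$, so $h/2\le h'\le h$. By (UE), (LE) and (\ref{Phi1}), the
quotient is now at least $ce^{-C\xi_i}$. In the same way,
$$
\frac{p_1(o,x)}{p_{1+\tau}(o,x)}\ge c\exp\Big(-\frac CN\,\mathbb ES\Big)
\ge c\,e^{-C\tau W_x}.
$$
\qed

\begin{lemma}\label{space}
There is $C_1$ such that for $0<\tau\le1/(2M)$ and all $x,y$,
$$
\rho(y)\le C\exp\Big(C_1\tau W_x+\tfrac a2\Phi(d(x,y),\tau)\Big)\rho(x).
$$
\end{lemma}

\proof By (\ref{M}) and subadditivity, for every $z$,
$$
b\,\Phi(d(z,x),2M\tau)\le\tfrac a2\Phi(d(z,y),\tau)+\tfrac a2\Phi(d(x,y),\tau).
$$
Hence $p_\tau(z,y)\le Ce^{\frac a2\Phi(d(x,y),\tau)}p_{2M\tau}(z,x)$. Integrate
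this against $p_{1-\tau}(o,z)d\lambda(z)$, and bound $p_{1+(2M-1)\tau}(o,x)$ by
Lemma \ref{time}. \qed

\subsection{From Two-Sided Bounds to Coercive Inequalities.}

\noindent\textit{Proof that (i) implies (ii) and (iii)}: We check the
hypotheses of Theorems \ref{thmU} and \ref{thmE} with $q=2$, $\Theta=\Psi$ and
$\theta=1$. For $A\ge1$ let
$$
K=1+\frac{4C_1A}a,\qquad\tau(s)=\frac A{W(s\vee L)},\qquad
R(s)=K\psi(\tau(s)).
$$
By (\ref{Psi}), $R(s)\le\kappa R(s+1)$ with $\kappa$ independent of $A$ and
$L$. This determines $\Lambda$. We take $L=L(A)\ge1$ so large that
$\tau\le1/(2M)$ and $2\kappa\sigma R\le1$.

Let $|x|\ge L$ and $\tau=\tau(|x|)$, so that $\tau W_x=A$. If $d(x,y)\ge R_x$,
then $\Phi(d(x,y),\tau)\ge K-1=4C_1A/a$. For such $y$, (UE) and Lemma
\ref{space} give
$$
p_\tau(x,y)\rho(y)\le\frac{C\rho(x)}{V(x,\psi(\tau))}\,
e^{-\frac a4\Phi(d(x,y),\tau)} .
$$
For the remaining $y$ we use
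$p_\tau(x,y)\le C/V(x,\psi(\tau))\le CK^Q/V(x,R_x)$. By Lemma \ref{time} and
(\ref{int}),
$$
c\,e^{cA}\rho(x)\le p_{1+\tau}(o,x)=\int p_\tau(x,y)\rho(y)d\lambda(y)
\le C\rho(x)+CK^Q\rho_{B(x,R_x)},
$$
with $c,C$ independent of $A$ and $L$. Since $K$ grows only linearly in $A$, we
can fix $A$ so that (B) holds. From now on constants may depend on $A$ and $L$.

Let $x$ be arbitrary, $\tau=\tau(|x|)$ and $d(x,y)<2\kappa\sigma R_x$. Then
$\tau W_x$ and $\tau W_y$ are bounded, and so is $\Phi(d(x,y),\tau)$, by
(\ref{Phi2}). Lemma \ref{space}, applied in both directions, shows that
$\rho(x)$ and $\rho(y)$ are comparable. On $B(o,L+\sigma)$ the density is
comparable to $1/V(o,1)$ by (UE) and (LE). By (\ref{Psi}), $U=1/\Psi(R)$ is
comparable to $W$, and $\int W_x\rho(x)d\lambda(x)\le C$ by (UE) and
(\ref{int}). This proves (A).

Finally $R(s)\to0$ and $R(s)\ge c/W(s)$. So for $|x|\le s$, (LE) and
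(\ref{small}) give
$$
\nu_{1,o}(B(x,R(s)))\ge c\,R(s)^Qe^{-Cs-CW(s)}\ge e^{-C'W(s)},
$$
which is (C). \qed

\noindent\textit{Proof of Corollary \ref{corH}}: By \cite{St} the standing
assumptions of this section hold, as do (UE) and (LE) with $\Psi(r)=r^2$. This
gives the first assertion. For the second keep the same $R$, which is
comparable to $(1+s)^{-1}$, and take $\Gamma(f)=|\nabla f|^q\lambda$,
$\Theta(s)=s^q$ and $\theta=q/2$. Then $U^{1/\theta}$ is comparable to $W$, and
(A), (B), (C) are verified exactly as above. \qed

\remark At time $t$ this proof uses (UE) and (LE) only up to time $2t$. In view
of (\ref{vol}) and (\ref{Phi2}), it uses doubling and (\ref{PPsi}) only up to
radius $\psi(t)$. Hypotheses at bounded scales therefore give (ii) and (iii) on
bounded time intervals.

\subsection{From Coercive Inequalities to the Lower Bound.}

Each of (ii) and (iii) implies (iv), the latter by the usual linearisation. To
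complete the proof of Theorem \ref{thmH} we show that (iv) forces H\"older
continuity of the kernel. The first step is an analogue of Morrey's Dirichlet
growth argument.

\medskip
\noindent\textit{Proof that (iv) implies (i)}: Let $C_P$ be the constant in
(iv), and normalise as before. Fix $y$ and put $u_s=p_{2-s}(\cdot,y)$ for
$0\le s\le1$. By (UE), $0\le u_s\le b_0\equiv C/V(y,1)$. For $x\in X$ and
$s>0$ let $\phi_s=p_s(x,\cdot)$ and
$$
v(s)=\Var_{\nu_{s,x}}u_s=\int\phi_su_s^2\,d\lambda-u_0(x)^2 .
$$
Locally uniformly in $s$, the functions $\phi_s$ and $u_s$ are bounded. They
lie in the domain of the generator and are differentiable in $s$ with values in
$L^2(\lambda)$. By the definition of the energy measure,
$$
v'(s)=-\mathcal E(\phi_s,u_s^2)+2\mathcal E(\phi_su_s,u_s)
=2\int\phi_s\,d\Gamma(u_s).
$$
Thus (iv) says that $s^{-2/C_P}v(s)$ is nondecreasing. Consequently
\begin{equation}\label{var}
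\int\big(u_s-u_0(x)\big)^2d\nu_{s,x}\le\varepsilon^2\quad\text{for all }x,
\qquad\varepsilon\equiv s^{1/C_P}b_0 .
\end{equation}

By (UE) there is a constant $K$ such that $\nu_{s,x}(B(x,K\psi(s)))\ge\frac34$
for all $s$ and $x$. By (\ref{var}) and Chebyshev's inequality, the set
$$
E_x=\{z\in B(x,K\psi(s)):\ |u_s(z)-u_0(x)|\le2\varepsilon\}
$$
has $\nu_{s,x}(E_x)\ge\frac12$. Hence $\lambda(E_x)\ge cV(x,\psi(s))$, by (UE)
again. So for $x\in B(y,\psi(s))$ each $E_x$ fills a fixed proportion of
$B(y,(K+1)\psi(s))$. Two such sets are disjoint if the values $u_0(x)$ differ
by more than $4\varepsilon$. Therefore $u_0(B(y,\psi(s)))$ contains at most $C$
points with mutual distances greater than $4\varepsilon$. But this set is an
interval, because balls are connected. It follows that
$$
|p_2(x,y)-p_2(y,y)|\le Cs^{1/C_P}b_0\qquad\text{for }d(x,y)<\psi(s).
$$

The rest is standard. By the Cauchy-Schwarz inequality,
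$$
p_2(y,y)=\int p_1(y,\cdot)^2d\lambda\ge\tfrac9{16}V(y,K)^{-1}\ge cb_0 .
$$
Fix a small $s$ and undo the normalisation. We obtain $\eta>0$ such that
$p_t(x,y)\ge c/V(x,\psi(t))$ whenever $d(x,y)\le\eta\psi(t)$.

For arbitrary $x,y$, with $D=d(x,y)$, put
$N=\lceil1+\Phi(6D/\eta,t)\rceil$. By (\ref{Phi1}), $N\le C(1+\Phi(D,t))$.
Taking $s=\psi(t/N)$ in the definition of $\Phi$ shows that
$D/N\le\frac\eta3\psi(t/N)$. Divide a geodesic from $x$ to $y$ into $N$ equal
parts. Write $p_t$ as a composition of $N$ kernels $p_{t/N}$, and restrict the
integrations to the balls of radius $\frac\eta3\psi(t/N)$ about the points of
division. This gives $p_t(x,y)\ge c^N/V(x,\psi(t))$, which is (LE). \qed

\section{Lie Groups: Necessity of Polynomial Growth.}

Let $G$ be a connected Lie group, and let $\nabla=(X_1,\dots,X_n)$ be left
invariant fields generating its Lie algebra $\mathfrak g$. Let $g_t$ be the
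diffusion with generator $\sum X_i^2$ started at the identity. Its laws $\nu_t$
form a convolution semigroup. They are invariant under $g\mapsto g^{-1}$, and
have smooth positive densities and finite moments of all orders, see
\cite{VSCC}. In particular the inequalities below extend from $C_c^\infty(G)$
to smooth functions with bounded gradient. In this setting the converse needs
no assumption on the volume or on the kernel.

\begin{theorem}\label{thmG}
The following are equivalent, with constants independent of $t>0$ and
$f\in C_c^\infty(G)$.
\begin{itemize}
\item[(i)] $G$ has polynomial volume growth.
\item[(ii)] $\Ent_{\nu_t}f^2\le Ct\,\nu_t|\nabla f|^2$.
\item[(iii)] $\Var_{\nu_t}f\le Ct\,\nu_t|\nabla f|^2$.
\end{itemize}
\end{theorem}

\remark That (i) implies (ii) is due to Baudoin and Yang, who deduce it from
$|\nabla P_tf|\le CP_t|\nabla f|$, see \cite[Theorem E]{BY}. They also show
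that the scale invariant Li-Yau inequality characterises polynomial growth. The
new implication is from (iii) to (i). The bound
$|\nabla P_tf|^2\le CP_t|\nabla f|^2$ implies (iii), as in \cite{DM}. So it too
holds uniformly in time only on groups of polynomial growth.

\medskip
\proof Under (i), doubling and two-sided Gaussian bounds hold
\cite[Chapter VIII]{VSCC}, so (ii) also follows from Theorem \ref{thmH}.
Linearisation gives (iii). Now assume (iii).

\smallskip
\textit{Step 1: $G$ is amenable.} Suppose not. Then there is a bounded
nonconstant harmonic function, by an argument going back to Furstenberg
\cite{Fu}. Namely, $G$ acts continuously and affinely on a compact convex set
without a fixed point. The commuting maps $k\mapsto\int gk\,d\nu_t(g)$ have a
common fixed point $k_0$, by the Markov-Kakutani theorem. For a suitable
continuous affine function $\ell$, the function $h(g)=\ell(gk_0)$ is bounded
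and nonconstant, and $P_th=h$. By hypoellipticity and left invariance, $h$ is
smooth with bounded gradient. The function $v(t)=\Var_{\nu_t}h$ is positive and
bounded, and $v'(t)=2\nu_t|\nabla h|^2$. But (iii) gives $v(t)\ge t^{2/C}v(1)$
for $t\ge1$, a contradiction.

Hence the quotient of $G$ by its radical is compact, see \cite{Pa}. Suppose
from now on that (i) fails. By the theorem of Guivarc'h and Jenkins \cite{Gu},
\cite{Je}, some $\mathrm{ad}\,X$ with $X\in\mathfrak g$ then has an eigenvalue
with nonzero real part.

\smallskip
\textit{Step 2: an action by similarities.} Let $\mathfrak r$ be the radical of
$\mathfrak g$. The ideal $\mathfrak n=[\mathfrak g,\mathfrak r]$ is nilpotent,
and $\mathfrak g/\mathfrak n=\mathfrak k\oplus\mathfrak z$, where
$\mathfrak k$ is compact semisimple and $\mathfrak z=\mathfrak r/\mathfrak n$
is central. This algebra acts on $\mathfrak n/[\mathfrak n,\mathfrak n]$.
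Suppose all elements of $\mathfrak z$ had purely imaginary spectrum there. Then
so would every element of $\mathfrak g$. The same would hold on all quotients
of the lower central series of $\mathfrak n$, which are quotients of tensor
powers of $\mathfrak n/[\mathfrak n,\mathfrak n]$. As it also holds on
$\mathfrak g/\mathfrak n$, we would have a contradiction.

So some $Z\in\mathfrak r$ has an eigenvalue with nonzero real part on
$\mathfrak n/[\mathfrak n,\mathfrak n]$. The generalised eigenspaces of all
such eigenvalues form a direct summand of this $\mathfrak g$-module. Let
$E=\mathfrak n/\mathfrak m$ be an irreducible quotient of that summand. By
Schur's lemma, $\mathfrak z$ acts on $E$ by real scalars, or by complex scalars
for a complex structure commuting with $\mathfrak k$. Choose a
$\mathfrak k$-invariant Euclidean, respectively Hermitian, norm on $E$. Then
each $\Ad(g)$ acts on $E$ as a similarity. It also preserves the affine
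subspace $Z+E$ of $\mathfrak g/\mathfrak m$. We obtain an action of $G$ on $E$
of the form
$$
g\cdot u=\alpha(g)O(g)u+\zeta(g),\qquad\alpha(g)>0,\quad O(g)\text{ orthogonal}.
$$
The character $\alpha$ is nontrivial, since $\alpha(\exp Z)\ne1$. Fix
$Y\in\mathfrak n\setminus\mathfrak m$. Then $\exp(sY)$ acts as translation by
$su_0$, where $u_0=[Y,Z]+\mathfrak m\ne0$.

\smallskip
\textit{Step 3: a test function.} Let $f=\frac12\log(1+\alpha^2+|\zeta|^2)$.
From $\alpha(gg')=\alpha(g)\alpha(g')$ and
$\zeta(gg')=\zeta(g)+\alpha(g)O(g)\zeta(g')$ we get
$|\nabla\alpha|+|\nabla\zeta|\le C\alpha$. Hence
$|\nabla f|^2\le C\alpha^2/(1+\alpha^2+|\zeta|^2)$. Since
$\alpha(g^{-1})=1/\alpha(g)$ and $|\zeta(g^{-1})|=|\zeta(g)|/\alpha(g)$, we have
$$
f(g)-f(g^{-1})=\log\alpha(g),\qquad
|\nabla f|^2(g^{-1})\le\frac C{1+|\zeta(g)|^2}.
$$
The process $\log\alpha(g_t)$ is a Brownian motion without drift. It is
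nondegenerate, because the $X_i$ generate $\mathfrak g$. By the invariance of
$\nu_t$ under inversion,
$$
\Var_{\nu_t}f\ge\tfrac14\Var_{\nu_t}(\log\alpha)=ct,\qquad
\nu_t|\nabla f|^2\le C\int\frac{d\nu_t}{1+|\zeta|^2}.
$$
To contradict (iii) it is therefore enough to show that
$\nu_t(|\zeta|\le K)\to0$ as $t\to\infty$, for every $K$.

\smallskip
\textit{Step 4: escape of $\zeta$.} This is a known feature of critical affine
recursions, cf.\ \cite{BoP}; here is a direct proof. Fix an integer $m$. Since
$\nu_1$ has a density, there is $\eta>0$ such that left translation by
$\exp(j\eta Y)$, $|j|\le m$, changes the $\nu_1$-measure of any set by at most
$1/m$. The same then holds for $\nu_t=\nu_1*\nu_{t-1}$, $t\ge1$. Let
$\varepsilon=\eta|u_0|/3$. The translates of a ball of radius $\varepsilon$ in
$E$ by $j\eta u_0$, $1\le j\le m$, are disjoint. Hence
$$
\nu_t(|\zeta-u|\le\varepsilon)\le2/m\qquad(u\in E,\ t\ge1).
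$$
Let $T$ be the first time at which $\alpha(g_T)=K/\varepsilon$. It is almost
surely finite, and for $t\ge T$
$$
\zeta(g_t)=\zeta(g_T)+(K/\varepsilon)\,O(g_T)\,\zeta(g_T^{-1}g_t).
$$
By the strong Markov property, $\nu_t(|\zeta|\le K)\le\mathbb P(T>t-1)+2/m$.
Let $t\to\infty$ and then $m\to\infty$. \qed

\end{document}
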